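\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\Al}{\mathcal A}
\newcommand{\Il}{\mathcal I}
\newcommand{\Dl}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\gs}{\mathfrak g}
\newcommand{\Gs}{\mathfrak G}
\newcommand{\gsI}{\mathfrak g_{\mathcal I}}
\newcommand{\GsI}{\mathfrak G_{\mathcal I}}
\newcommand{\Conf}{\overline{\mathrm{Conf}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pa}{\partial}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
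{\Large\bf Adapted formality with higher brackets and the\\[1mm]
codimension threshold for adapted star-products}

\vspace{8mm}
{\bf Abstract}\\[3mm]
\begin{minipage}{12.5cm}
A star-product is adapted to a submanifold $C\subset X$ if the functions
vanishing on $C$ form a left ideal. For $\R^{n-l}\subset\R^n$, Bordemann,
Ginot, Halbout, Herbig and Waldmann stated a formality theorem for adapted
cochains when $l\geq2$, and the existence of an adapted star-product for
every Poisson structure making $C$ coisotropic. We prove a corrected
formality theorem for all $n$ and $l$, in which explicit higher brackets
are added to the Schouten bracket. We then settle the existence question
for every closed submanifold of dimension at least two in every manifold:
adapted star-products always exist if and only if the codimension is at
most one. The counterexamples all come from one polynomial Poisson
structure on $\R^4$, and they can be given compact support.
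\end{minipage}

\vspace{4mm}
\begin{minipage}{11cm}\footnotesize
{\bf Keywords:} deformation quantization, coisotropic submanifold, formality\\
{\bf AMS Classification:} Primary 53D55, 16E40, Secondary 53D17
\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a manifold of dimension $n$ and $\Al=\Cinf(X,\K)$, with $\K=\R$
or $\mathbb C$. A \emph{star-product} for a Poisson structure $P$ on $X$
\cite{BFFLS} is an associative $\K[[h]]$-bilinear product on $\Al[[h]]$,
with unit $1$, of the form
\[
 f\star g=fg+\sum_{r\geq1}h^r\mathsf C_r(f,g),\qquad
 \mathsf C_1(f,g)-\mathsf C_1(g,f)=\{f,g\},
\]
where the $\mathsf C_r$ are bidifferential. By Kontsevich's formality
theorem \cite{Kon}, every $P$ has one. The corresponding question for
modules starts from a closed submanifold $C$ of codimension $l$, with
vanishing ideal $\Il$. One calls $P$ \emph{adapted} to $C$ if
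$\{\Il,\Il\}\subset\Il$, that is, if $C$ is coisotropic. One calls $\star$
\emph{adapted} if $\Il[[h]]$ is a left ideal. In that case $\star$ is
represented on $\Cinf(C)[[h]]$ by series of differential operators.
Conversely, a star-product with such a representation, deforming the
restriction to $C$, is equivalent to an adapted one \cite{Bor}.

Bordemann, Ginot, Halbout, Herbig and Waldmann \cite{BGHHW} introduced the
Lie algebra $\gsI$ of adapted multivector fields and the differential
graded Lie algebra $\GsI$ of adapted cochains, which governs adapted
star-products. Their main theorem concerns the \emph{flat pair}
$\R^{n-l}\subset\R^n$. It asserts that $H\GsI\cong\gsI$, that $\GsI$ is
$G_\infty$- and $L_\infty$-formal for $l\geq2$, and that every adapted
Poisson structure has an adapted star-product. They also expected that
brackets of higher arity would be needed for general submanifolds.

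The cohomology computation is correct, and we use it. The other assertions
are false in general: higher brackets are needed already for the flat
pair. Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item For the flat pair, with any $0\leq l\leq n$, there are an explicit
$L_\infty$-structure $(\lambda_2,\lambda_4,\lambda_6,\ldots)$ on $\gsI$,
with $\lambda_2$ the Schouten bracket, and an explicit
$L_\infty$-quasi-isomorphism $\U:(\gsI,\lambda)\to\GsI$. Its first
component is the adapted Hochschild--Kostant--Rosenberg map of
\cite{BGHHW}.
\item For the flat pair, an adapted Poisson structure $P$ has an adapted
star-product if and only if there is a series
$P_h=hP+O(h^2)\in\gsI^2[[h]]$ with
\begin{equation}\label{MC}
 \sum_{k\geq1}\frac1{(2k)!}\lambda_{2k}(P_h,\ldots,P_h)=0 .
\end{equation}
\item Let $X$ be any manifold and $C$ any nonempty closed submanifold with
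$\dim C\geq2$. Every Poisson structure adapted to $C$ has an adapted
star-product if and only if $l\leq1$.

For $l\geq2$, any neighbourhood of a point $c\in C$ contains the support
of a compactly supported real counterexample. This can be chosen to have
no adapted star-product on any neighbourhood of $c$. For the flat pair
there is also a counterexample with polynomial coefficients.
\item For the flat pair with $l\geq2$ and $n-l\geq2$, the algebra $\GsI$
is not $L_\infty$-formal, hence not $G_\infty$-formal.
\end{enumerate}
\end{theorem}

The positive half of statement 3 is known. For $l=0$ it is Kontsevich's
theorem. For $l=1$ it follows from that theorem, the equivalence recalled
above, and the next result (\cite[Lemma 1]{Glo}; see also \cite{Bor} and
\cite[Theorem 0.2]{BGHHW}).

\begin{theorem}[Gl\"o\ss ner]\label{glo}
If $C$ is a closed hypersurface, every star-product on $X$ has a
differential representation on $\Cinf(C)[[h]]$ deforming the restriction
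to $C$.
\end{theorem}

Statement 3 shows that this codimension cannot be raised for any pair
$(X,C)$ with $\dim C\geq2$. The basic counterexample is the coisotropic
surface
\[
 u=\tfrac1{30}\,y(y-2)(y+3)\,p,\qquad v=y^8(y+3)\,p^3
\]
in $\R^4$, for the Poisson structure $\pa_p\wedge\pa_y+v\,\pa_u\wedge\pa_v$.
Quantizing it would produce a third order ordinary differential operator
whose exponents at $y=2$ and at $y=-3$ are incompatible.

Several obstructions were known before. Cattaneo and Felder
\cite{CF04,CF07} quantize $C$ when a curvature term, the anomaly, vanishes.
Willwacher \cite{Wil} found a zero of a Poisson structure that is not
quantized by the Kontsevich product of any formal Poisson deformation
vanishing there. He left arbitrary deformations open. Bordemann \cite{Bor}
found obstructions to representing symplectic star-products, related to the
Atiyah--Molino class. He also reduced the quantization of Poisson maps to
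that of their graphs, and our surface is such a graph. For $l=0$ and $n$
even, the non-formality of $\GsI$ goes back to Dolgushev, Tamarkin and
Tsygan \cite[Theorem 15]{DTT}, who work with polynomial functions. In
statement 3 the star-product is arbitrary and the pair $(X,C)$ is
prescribed.

Statement 1 uses Kontsevich's integrals with two earlier modifications.
Angle forms supported in a half circle, and the resulting higher brackets,
are due to Shoikhet \cite{Sho}; see also \cite{Mer,MW}. Propagators that
distinguish tangential from normal directions appear in \cite{CF04,CFFR}.
What we add is that giving \emph{opposite} half circles to the two kinds of
directions makes every graph adapted.

We do not decide whether adapted star-products always exist when $C$ is a
curve or a point and $n\geq3$. In those cases statement 2 gives a criterion
only.

\smallskip
\noindent{\bf Notations:} We write $\pa_a\wedge\pa_b$ for the bivector
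with $\{a,b\}=1$. Brackets $[\,,]$ of operators are commutators.
Multidifferential operators have locally finite order. Degree shifts in
$L_\infty$-algebras are left implicit.

\section{Multidifferential operators attached to a submanifold}

We recall what we need from \cite[\S\S1--2]{BGHHW}. Let $\gs$ be the space
of multivector fields and $\Gs$ the Hochschild complex of multidifferential
operators on $X$. Put $\gsI^0=\GsI^0=\Il$ and, for $m\geq1$,
\begin{align*}
 \gsI^m&=\{\gamma\in\gs^m:\ \gamma(dg_1,\ldots,dg_m)\in\Il
          \text{ for all }g_1,\ldots,g_m\in\Il\},\\
 \GsI^m&=\{\phi\in\Gs^m:\ \phi(f_1,\ldots,f_m)\in\Il
          \text{ whenever }f_m\in\Il\}.
\end{align*}
The first is closed under the Schouten bracket. The second is closed under
the Gerstenhaber bracket and the Hochschild differential.

For the flat pair, call an index $i\leq n-l$ \emph{tangential} and an index
$i>n-l$ \emph{normal}. Write $\gs=\Al[\theta_1,\ldots,\theta_n]$, where the
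odd variable $\theta_i$ stands for $\pa_i$. A multivector field lies in
$\gsI$ exactly when all its components with only normal indices lie in
$\Il$. Tangential derivatives preserve $\Il$. For $\gamma\in\gs^m$ put
\begin{equation}\label{HKR}
 \psi^{[1]}(\gamma)=\sum_{a+b=m}\frac1{a!\,b!}\,
 \gamma^{\mu_1\ldots\mu_a\alpha_1\ldots\alpha_b}\,
 \pa_{\mu_1}\otimes\cdots\otimes\pa_{\mu_a}\otimes
 \pa_{\alpha_1}\otimes\cdots\otimes\pa_{\alpha_b},
\end{equation}
summed over normal indices $\mu_j$ and tangential indices $\alpha_j$.

\begin{prop}[{\cite[Theorems 2.4 and 2.7]{BGHHW}}]\label{propHKR}
For the flat pair, $\psi^{[1]}:(\gsI,0)\to\GsI$ is a quasi-isomorphism of
complexes.
\end{prop}

This result is independent of the later sections of \cite{BGHHW}.

\section{Formality with higher brackets}

In this section $(X,C)$ is the flat pair. We first construct $\lambda$ and
$\U$ on all of $\gs$, and then show that they restrict to the adapted
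subspaces.

\subsection{Two angle forms}

Let $\Conf_{k,m}$ be Kontsevich's compactified space of configurations of
points $z_1,\ldots,z_k$ in the upper half plane and real points
$z_{k+1}<\cdots<z_{k+m}$. Let $\Conf_k$ be the one for $k\geq2$ points in
$\mathbb C$ \cite[\S5]{Kon}. Their dimensions are $2k+m-2$ and $2k-3$. For
$a\leq k$ and $b\neq a$ they carry, respectively, the smooth angle maps
\[
 \varphi_{ab}=\arg\frac{z_b-z_a}{z_b-\bar z_a},\qquad
 \vartheta_{ab}=\arg(z_b-z_a)-\frac\pi2
\]
with values in $\R/2\pi\mathbb Z$.

Choose smooth $1$-forms $\omega'$ and $\omega''$ of integral $1$ on the
circle, supported in $(\pi,2\pi)$ and $(0,\pi)$ respectively. Require each
to change sign under pullback by $t\mapsto\pi-t$. Put $\omega_i=\omega'$
for tangential $i$ and $\omega_i=\omega''$ for normal $i$. Since
\[
 \im\big((z_b-z_a)(\bar z_b-z_a)\big)=2\im z_a\,(\re z_a-\re z_b),
\]
at an interior configuration where $\varphi_{ab}^*\omega_i\neq0$ we have
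\begin{equation}\label{support}
 \re z_a<\re z_b\ \text{ if $i$ is tangential},\qquad
 \re z_a>\re z_b\ \text{ if $i$ is normal}.
\end{equation}
The same holds for $\vartheta_{ab}^*\omega_i$.

On a tensor power of $\gs$, let $\Delta^i_{ab}$ apply $\pa/\pa\theta_i$ to
the factor $a$ and $\pa/\pa x^i$ to the factor $b$. Let $\mathsf m$ be the
product of all factors. For $\gamma=\gamma_1\otimes\cdots\otimes\gamma_k$
and $f=f_1\otimes\cdots\otimes f_m$ define
\begin{align*}
 \U_k(\gamma)(f)&=\pm\int_{\Conf_{k,m}}\mathsf m\circ
 \exp\Big(\sum_{a,b,i}\varphi_{ab}^*\omega_i\;\Delta^i_{ab}\Big)
 (\gamma\otimes f)\Big|_{\theta=0},\\
 \lambda_k(\gamma)&=\pm\int_{\Conf_k}\mathsf m\circ
 \exp\Big(\sum_{a,b,i}\vartheta_{ab}^*\omega_i\;\Delta^i_{ab}\Big)(\gamma).
\end{align*}
Only the terms of top form degree contribute. Expanding the exponentials
gives finite sums over graphs whose edges $a\to b$ carry an index $i$.
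With $dt/2\pi$ in place of both forms, $\U$ would be Kontsevich's morphism.
We keep its signs and orientations \cite{Kon,AMM}. The sign of $\lambda_k$
is the one given by the boundary orientation in the next proof.

\begin{prop}\label{stokes}
\begin{enumerate}
\item $\U_1=\psi^{[1]}$.
\item $\lambda_2$ is the Schouten bracket, and $\lambda_k=0$ for odd $k$.
\item $\lambda$ is an $L_\infty$-structure on $\gs$, and
$\U:(\gs,\lambda)\to\Gs$ is an $L_\infty$-morphism.
\item $\U_k(\gamma)(f)=0$ if one of the $f_j$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
1. The angles from $z_1$ to the real points identify the interior of
$\Conf_{1,m}$ with the simplex $0<t_1<\cdots<t_m<2\pi$. The integral of
$\omega_{i_1}(t_1)\wedge\cdots\wedge\omega_{i_m}(t_m)$ over it is
$1/(a!\,b!)$ if $a$ normal indices are followed by $b$ tangential ones. It
is zero otherwise. This gives \eqref{HKR}.

2. For $k=2$ there is a single edge, and its weight is $\int\omega_i=1$.
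In general, complex conjugation multiplies the orientation of $\Conf_k$ by
$(-1)^{k-1}$. It sends $\vartheta_{ab}$ to $\pi-\vartheta_{ab}$, so it
changes the sign of each of the $2k-3$ edge forms. Hence each weight equals
$(-1)^k$ times itself.

3. We apply Stokes' formula to the closed form defining $\U_k$, as in
\cite[\S6.4]{Kon}. There are two kinds of boundary faces.

On the first kind, a cluster collapses to a point of the real line. An edge
leaving the cluster has angle $0$, so its form vanishes. An edge inside the
cluster gives the same edge form on the inner configuration space. Every
other edge form comes from the outer configuration space. By the Leibniz
rule the exponential factors into an inner and an outer part. These faces
give the Hochschild differential of $\U_k$ and the Gerstenhaber brackets of
$\U_j$ with $\U_{k-j}$.

On the second kind, $j\geq2$ points collapse inside the half plane. For an
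edge inside the cluster, $\varphi_{ab}$ restricts to $\vartheta_{ab}$. The
other edge forms come from $\Conf_{k-j+1,m}$. The exponential factors
again, and the face gives $\U_{k-j+1}(\lambda_j(\ldots),\ldots)$.

Kontsevich discards the terms with $j\geq3$ by the vanishing lemma of
\cite[\S6.6]{Kon}; we keep them. The resulting identity is
$\overline D\,\overline\U=\overline\U\,\overline\lambda$. Here $\overline\U$
is the morphism of symmetric coalgebras defined by $\U$, and
$\overline\lambda$, $\overline D$ are the coderivations defined by
$\lambda$ and by the structure of $\Gs$. Since $\U_1$ is injective, so is
$\overline\U$. Thus $\overline D^2=0$ implies $\overline\lambda^2=0$.

4. If no edge ends at some real point, the weight form is pulled back from
a space of smaller dimension, and its integral is zero.
\end{proof}

\subsection{Every graph is adapted}

\begin{prop}\label{adapted}
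If $\gamma_1,\ldots,\gamma_k\in\gsI$, then $\U_k(\gamma)\in\GsI$ and
$\lambda_k(\gamma)\in\gsI$.
\end{prop}

\begin{proof}
Take an indexed graph of nonzero weight contributing to $\U_k(\gamma)(f)$.
Assume $f_m\in\Il$ if $m\geq1$. At some interior configuration all its edge
forms are nonzero. Choose there a vertex with maximal real part. By
\eqref{support}, no tangential edge leaves this vertex and no normal edge
enters it.

If the vertex is real, it is the last real point, and it contributes a
tangential derivative of $f_m$. Otherwise it contributes a tangential
derivative of a component of some $\gamma_a$ with only normal indices.
Either factor lies in $\Il$, hence so does the term of this graph.

For $\lambda_k(\gamma)$, consider a component with only normal indices. The
variables $\theta_i$ not used by edges are then all normal. So a vertex
with maximal real part again contributes a factor in $\Il$.
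\end{proof}

\subsection{Formality and star-products}

Propositions \ref{propHKR}, \ref{stokes} and \ref{adapted} prove statement
1 of Theorem \ref{main}.

For statement 2, let $P_h$ solve \eqref{MC}. Then
\[
 f\star g=fg+\sum_{k\geq1}\frac1{k!}\,\U_k(P_h,\ldots,P_h)(f,g)
\]
is associative, has unit $1$ and is adapted. By \eqref{HKR} its commutator
is $h\{f,g\}+O(h^2)$.

Conversely, an adapted star-product for $P$ gives a Maurer--Cartan element
of $h\GsI[[h]]$. An $L_\infty$-quasi-isomorphism induces a bijection on
equivalence classes of such elements \cite[\S4]{Kon}. So this element is
equivalent to the image of a solution $P_h$ of \eqref{MC}. Equivalence
preserves the cohomology class of the coefficient of $h$, whence
$P_h=hP+O(h^2)$. \qed

\section{Computation of an obstruction}

In this section $l\geq2$ and $n-l\geq2$. After describing the model, we
reduce its quantization in two stages to an equation between ordinary
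differential operators. The last subsection shows that this equation has no
nonzero solution.

\subsection{The model}

Use coordinates $(y,p,u,v,s,z)\in\R^4\times\R^{n-l-2}\times\R^{l-2}$, and
put
\[
 \xi=\frac{y(y-2)(y+3)}{30},\qquad \sigma=y^8(y+3),\qquad
 w=\frac{\sigma}{\xi^3}=\frac{30^3\,y^5}{(y-2)^3(y+3)^2}.
\]
Since $\frac5y-\frac3{y-2}-\frac2{y+3}=-\frac1\xi$, we have
\begin{equation}\label{w}
 \xi w'=-w,\qquad \xi\sigma'-3\xi'\sigma=-\sigma .
\end{equation}
Let $f=\xi(y)p$ and $g=\sigma(y)p^3$, and define
\[
 P_0=\pa_p\wedge\pa_y+v\,\pa_u\wedge\pa_v,\qquad
 C_0=\{u=f,\ v=g,\ z=0\}.
\]
By \eqref{w}, $\{f,g\}=-g$. Thus $\{u-f,v-g\}=v-g$, and $P_0$ is adapted to
$C_0$. Taking $u-f$ and $v-g$ as coordinates identifies $(\R^n,C_0)$ with
the flat pair, and the coefficients of $P_0$ remain polynomial. Let
$K\subset C_0$ be the segment $-3\leq y\leq2$ of the $y$-axis.

\begin{theorem}\label{local}
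On no open neighbourhood of $K$ does $P_0$ have a star-product adapted to
$C_0$.
\end{theorem}

Suppose that $\star$ is such a star-product. Restrict it to a relatively
compact open box $\mathcal O\supset K$, a product of intervals in the
coordinates above. Call $J\supset[-3,2]$ the interval for $y$. Shrink the
interval for $p$ so that $C_0\cap\mathcal O$ is a graph over the whole box
$\mathcal O_C$ of the variables $(y,p,s)$.

Let $\Dl$ be the algebra of differential operators of finite order on
$\mathcal O_C$. Regard a function $\phi$ on $\mathcal O_C$ as a function on
$\mathcal O$ independent of $u,v,z$, and set
$\rho(a)\phi=(a\star\phi)|_{C_0}$. As $\star$ is adapted, this defines a
unital homomorphism
\[
 \rho:(\Cinf(\mathcal O)[[h]],\star)\to\Dl[[h]],\qquad
 \rho(a)=a|_{C_0}+O(h).
\]

\subsection{First reduction: normal forms}

The first lemma holds for every star-product for $P_0$ on $\mathcal O$.

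\begin{lemma}\label{lift}
There are $\hat y,\hat p,\hat u,\hat v\in\Cinf(\mathcal O)[[h]]$, equal to
$y,p,u,v$ modulo $h$, such that
\[
 [\hat p,\hat y]_\star=h,\qquad [\hat u,\hat v]_\star=h\hat v,
\]
and such that $\hat y,\hat p$ commute with $\hat u,\hat v$.
\end{lemma}

\begin{proof}
Let $\mathfrak k$ be the Lie algebra with basis $e_y,e_p,e_u,e_v$ whose
only nonzero bracket is $[e_u,e_v]=e_v$. It acts on $\Cinf(\mathcal O)$
through $\{y,\cdot\}$, $\{p,\cdot\}$, $\{u,\cdot\}$ and $\{v,\cdot\}$.

Write the required relations in terms of the Lie bracket
$h^{-1}[\,,]_\star$, and suppose that they hold modulo $h^k$, with
$k\geq1$. The coefficients of $h^k$ in the errors form a $2$-cochain of
$\mathfrak k$. It is a cocycle, by the Jacobi identity and because $1$ is
central. Changing the four elements at order $h^k$ adds an arbitrary
coboundary. It is therefore enough to show that
$H^2(\mathfrak k,\Cinf(\mathcal O))=0$.

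The ideal $\langle e_y,e_p\rangle$ acts by $-\pa_p$ and $\pa_y$. By the
Poincar\'e lemma its cohomology is the space of functions of $(u,v,s,z)$,
in degree $0$. So $H^2(\mathfrak k,\Cinf(\mathcal O))$ is the cokernel, on
such functions, of
\[
 (\alpha,\beta)\longmapsto\{u,\beta\}+\{\alpha,v\}-\beta
   =v\,\pa_v\beta-\beta+v\,\pa_u\alpha .
\]
This map is onto. Given $c$, take $\beta=-c|_{v=0}$, and let $\alpha$ be a
primitive in $u$ of the smooth function $(c-c|_{v=0})/v$.
\end{proof}

\begin{lemma}\label{normal}
After conjugating $\rho$ by an element of $1+h\Dl[[h]]$, we have
\[
 \rho(\hat y)=y-h\pa_p,\qquad \rho(\hat p)=p .
\]
\end{lemma}

\begin{proof}
Suppose that $\rho(\hat y)\equiv y-h\pa_p+h^kA$ and
$\rho(\hat p)\equiv p+h^kB$ modulo $h^{k+1}$, for some $k\geq1$. Both
$[\rho(\hat p),\rho(\hat y)]$ and $[p,y-h\pa_p]$ equal $h$, so
$[A,p]=[B,y]$.

Write operators with their coefficients on the left. Then $[\,\cdot\,,y]$
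and $[\,\cdot\,,p]$ act as the partial derivatives with respect to the
symbols of $\pa_y$ and $\pa_p$. The Poincar\'e lemma for polynomials gives
$T\in\Dl$ with $[T,y]=A$ and $[T,p]=B$. Conjugation by $1-h^kT$ removes $A$
and $B$. The successive conjugations converge $h$-adically.
\end{proof}

Let $\Dl_s\subset\Dl$ consist of the operators commuting with $y$ and $p$.
They involve only derivatives in $s$, with coefficients depending on
$(y,p,s)$. For $a\in\Dl_s$ put
\[
 R(a)=\sum_{k\geq0}\frac{(-h)^k}{k!}\,(\pa_p^ka)\,\pa_y^k\in\Dl[[h]],
\]
where $\pa_p^k$ is applied to the coefficients of $a$.

\begin{lemma}\label{commutant}
The operators $F=\rho(\hat u)$ and $G=\rho(\hat v)$ have expansions
\[
 F=\sum_{j\geq0}h^jR(f_j),\qquad G=\sum_{j\geq0}h^jR(g_j),
 \qquad f_j,g_j\in\Dl_s,
\]
with $f_0=f$ and $g_0=g$. Moreover $f_1$ is a function.
\end{lemma}

\begin{proof}
The operator $R(a)$ commutes with $p$. It also commutes with $y-h\pa_p$,
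because
\[
 [R(a),y]=-hR(\pa_pa)=[R(a),h\pa_p].
\]
If a series commutes with $p$ and $y-h\pa_p$, its leading coefficient $a$
lies in $\Dl_s$. Subtracting $R(a)$, dividing by $h$ and repeating gives
the two expansions.

Write $\rho(s_i)=s_i+hS_i+O(h^2)$. The function $s_i$ is a Casimir of
$P_0$, so $\rho(s_i)$ commutes modulo $h^2$ with $y-h\pa_p$, $p$ and $F$.
The first two conditions give $S_i\in\Dl_s$, and hence $[S_i,f]=0$. Since
$F=f+h(f_1-\xi\pa_y)+O(h^2)$, the third gives $[s_i,f_1]=0$. Thus $f_1$
contains no derivative in $s$ either.
\end{proof}

\subsection{Second reduction: restriction to a line}

The operators $F$ and $G$ contain no $\pa_p$. They therefore restrict to
the hyperplane $p=0$, where they still satisfy $[F,G]=hG$. By Lemma
\ref{commutant} the restrictions are
\[
 F|_{p=0}=hL+O(h^2),\qquad G|_{p=0}=\sum_{m\geq0}h^m\Lambda_m,
\]
where $L=-\xi\pa_y+a$, the coefficient $a=f_1|_{p=0}$ is a function of
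$(y,s)$, and
\[
 \Lambda_m=\sum_{j+k=m}\frac{(-1)^k}{k!}\,(\pa_p^kg_j)|_{p=0}\;\pa_y^k .
\]
The operator $\Lambda_m$ has order at most $m$ in $\pa_y$. The coefficient
of $\pa_y^3$ in $\Lambda_3$ is $-\sigma$, so $\Lambda_3\neq0$. Let
$m\leq3$ be the least index with $\Lambda_m\neq0$. The coefficient of
$h^{m+1}$ in $[F,G]=hG$ reads
\[
 [L,\Lambda_m]=\Lambda_m .
\]

Write $\Lambda_m=\sum_\nu\Lambda^{(\nu)}\pa_s^\nu$, where the
$\Lambda^{(\nu)}$ are operators in $y$ with $s$ as a parameter. Choose a
multi-index $\nu$ of maximal length with $\Lambda^{(\nu)}\neq0$. Since $L$
contains no $\pa_s$, the coefficient of $\pa_s^\nu$ in the last equation is
$[L,\Lambda^{(\nu)}]=\Lambda^{(\nu)}$. Now fix a value of $s$ at which
$\Lambda^{(\nu)}\neq0$. We obtain a nonzero ordinary differential operator
of order at most three that contradicts the proposition below. This proves
Theorem \ref{local}.

\subsection{Incompatible exponents}

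\begin{prop}\label{ode}
Let $J\supset[-3,2]$ be an open interval, $a\in\Cinf(J,\K)$ and
$L=-\xi\pa_y+a$. If $\Lambda$ is a differential operator on $J$ with smooth
coefficients, of order at most three, and $[L,\Lambda]=\Lambda$, then
$\Lambda=0$.
\end{prop}

\begin{proof}
{\bf 1. Away from the zeros of $\xi$.} On each component of
$J\setminus\{-3,0,2\}$, both $\xi$ and $w$ are smooth and nowhere zero. So
we can write $\Lambda=w\sum_{j\leq3}q_j(y)L^j$ there. By \eqref{w},
$[L,w]=w$. The equation for $\Lambda$ becomes $\sum_j\xi q_j'L^j=0$, and
the $q_j$ are constant. Hence $\Lambda=w\,Q(L)$ on that component, for a
polynomial $Q$ of degree at most three.

{\bf 2. The polynomial is the same on all components.} Let $y_0$ be a zero
of $\xi$, and let $Q_\pm$ be the polynomials on its two sides. The
operators $(y-y_0)^3w\,Q_\pm(L)$ have smooth coefficients near $y_0$. Each
agrees with $(y-y_0)^3\Lambda$ on one side, so all three operators have the
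same Taylor expansion at $y_0$.

Suppose $Q_+-Q_-$ is nonzero, of degree $j$ and with leading coefficient
$c$. The difference of the two operators then has leading coefficient
$c\,(y-y_0)^3w\,(-\xi)^j$. This is a nonzero rational function, so its
Taylor series is nonzero, a contradiction. Thus there is a single $Q$, and
$\Lambda=w\,Q(L)$ holds on formal Laurent series at each zero of $\xi$.

{\bf 3. The poles of $w$ give roots of $Q$.} On $\K[[y-y_0]]$ the operator
$L$ is triangular, with the pairwise distinct diagonal entries
\[
 \tau_k=a(y_0)-k\,\xi'(y_0),\qquad k\geq0 .
\]
So there are series $\phi_k=(y-y_0)^k+\cdots$ with $L\phi_k=\tau_k\phi_k$.
The series $\Lambda\phi_k=Q(\tau_k)\,w\phi_k$ has no pole. Therefore
$Q(\tau_k)=0$ whenever $k$ is smaller than the order of the pole of $w$ at
$y_0$.

{\bf 4. Comparison.} At $y_0=2$ the pole has order three and
$\xi'(2)=\frac13$. So $Q$ vanishes at
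\[
 a(2),\qquad a(2)-\tfrac13,\qquad a(2)-\tfrac23 .
\]
At $y_0=-3$ the pole has order two and $\xi'(-3)=\frac12$. So $Q$ vanishes
at $a(-3)$ and $a(-3)-\frac12$. If $Q\neq0$, the first three numbers are
all of its roots, and no two of them differ by $\frac12$. Hence $Q=0$, and
$\Lambda=0$ by continuity.
\end{proof}

\section{Arbitrary submanifolds}

To place the model in any pair $(X,C)$, we make its support compact without
changing it near $K$. We then finish the proof of Theorem \ref{main}.

\subsection{A model with compact support}

\begin{prop}\label{compact}
There is a compactly supported Poisson structure on $\R^n$, adapted to
$C_0$, that equals $P_0$ near $K$.
\end{prop}

The second step below follows the idea of making a homogeneous Poisson
structure vanish to infinite order at a boundary; compare \cite{CM}.

\begin{proof}
We work in $\R^4$ until the last step.

{\bf 1. The direction $y$.} For $|y|>4$, the functions $y$, $u'=u-f$, $u$
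and $v'=v/w$ are coordinates. We have $\{y,u'\}=\xi$, $\{u,v'\}=v'$ and, by
\eqref{w},
\[
 \{u',v'\}=\frac vw+\frac{\xi w'}{w^2}\,v=0 .
\]
The other three brackets are clearly zero. In this region, therefore,
\[
 P_0=\xi\,\pa_y\wedge\pa_{u'}+v'\,\pa_u\wedge\pa_{v'},\qquad
 C_0=\{u'=0,\ v'=u^3\}.
\]
Choose $\chi_1,\chi_2\in\Cinf_c(\R)$ with $\chi_1=1$ on $[-5,5]$ and
$\chi_2=1$ near the support of $\chi_1$. Define $P_1=P_0$ for $|y|<5$, and
\[
 P_1=\chi_1(y)\,\xi\,\pa_y\wedge\pa_{u'}
     +\chi_2(y)\,v'\,\pa_u\wedge\pa_{v'}\qquad\text{for }|y|>4 .
\]
Each summand is Poisson, and their Schouten bracket is a multiple of
$\chi_1\chi_2'=0$. So $P_1$ is Poisson. It is adapted because
$\{u',v'-u^3\}=0$, and it vanishes for large $|y|$.

{\bf 2. The directions $p,u,v$.} The dilations
\[
 \delta_r(y,p,u,v)=(y,e^rp,e^ru,e^{3r}v)
\]
preserve $C_0$, and $\delta_r^*P_1=e^{-r}P_1$. Identify the complement of
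the $y$-axis with $(\R\times S^2)\times\R$ by $(x,r)\mapsto\delta_r(x)$.
There
\[
 P_1=e^{-r}(\Pi+\pa_r\wedge Z),
\]
where $\Pi$ and $Z$ are a compactly supported bivector field and vector
field on $\R\times S^2$.

Choose a diffeomorphism $r\mapsto t$ from $\R$ onto $(-\infty,2)$ with
$t=r$ for $r\leq1$ and $t=2-1/r$ for large $r$. It induces an open
embedding of $\R^4$ in itself, which is the identity near the $y$-axis. The
preimage of $C_0$ under this embedding is $C_0$. Near $t=2$ the image of
$P_1$ is
\[
 e^{-1/(2-t)}\big(\Pi+(2-t)^2\,\pa_t\wedge Z\big).
\]
It extends by zero to a smooth bivector field $P_2$ on $\R^4$. This field
has compact support, is Poisson and adapted, and equals $P_0$ near $K$.

{\bf 3. The directions $s,z$.} Take $\chi(s,z)P_2$, where $\chi$ has
compact support and equals $1$ near the origin. As $\chi$ is a Casimir,
this has all the required properties.
\end{proof}

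\subsection{End of the proof of the main theorem}

\emph{Statement 3.} The case $l\leq1$ was treated in the introduction. Let
$l\geq2$ and $\dim C\geq2$. For the flat pair, $P_0$ is a polynomial
counterexample by Theorem \ref{local}.

In general, every open set meeting $C$ contains an open set $W$ such that
$(W,W\cap C)$ is diffeomorphic to $(\R^n,C_0)$. Transport the structure of
Proposition \ref{compact} to $W$ and extend it by zero. Call the result
$P_W$. An adapted star-product restricts to an adapted star-product on any
open set. So $P_W$ has none, even on $W$, by Theorem \ref{local}. Rescaling
$h$ shows that the same is true of $\varepsilon P_W$ for any
$\varepsilon\neq0$.

Given $c\in C$, choose pairwise disjoint such sets $W_j$, not containing
$c$ and shrinking to $c$, inside a prescribed relatively compact
neighbourhood. If the $\varepsilon_j>0$ decrease fast enough, the sum
$P=\sum_j\varepsilon_jP_{W_j}$ is smooth. It is Poisson, adapted and
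compactly supported. Every neighbourhood of $c$ contains some $W_j$, and
hence carries no adapted star-product for $P$.

\smallskip
\emph{Statement 4.} If $\GsI$ were formal, there would be an
$L_\infty$-quasi-isomorphism to $\GsI$ from $\gsI$ with the Schouten
bracket alone. After composing with an automorphism of $\gsI$, we may
assume that it induces the same map on cohomology as $\psi^{[1]}$. It would
send $hP_0$ to an adapted associative deformation of $\Al$ with commutator
$h\{\,,\}+O(h^2)$.

Such a deformation has a unit $e=1+O(h)$. Pointwise multiplication by $e$
preserves $\Il[[h]]$ and is an equivalence with a product whose unit is
$1$. That product would be an adapted star-product for $P_0$, contradicting
Theorem \ref{local}. Finally, a $G_\infty$-formality morphism restricts to
an $L_\infty$ one \cite[Proposition A.2]{BGHHW}. \qed

\begin{rem}
There is a gap in \cite{BGHHW} in the proof of Theorem 4.1. That proof
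identifies the Harrison homology of $\gs$ over the subalgebra
$\mathcal R=\K\oplus\gsI$ with Andr\'e--Quillen homology. The
identification is available for flat extensions, but $\gs$ is not flat over
$\mathcal R$. Indeed, for a normal index $i$, the element
\[
 x^i\otimes\theta_i-x^i\theta_i\otimes1\in\gsI\otimes_{\mathcal R}\gs
\]
is killed by multiplication. It is nonzero, since its image in
$(\gsI/(\gsI\wedge\gsI))\otimes_\K(\gs/\gsI)$ is nonzero.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMM} D.~Arnal, D.~Manchon, M.~Masmoudi, \emph{Choix des signes pour
la formalit\'e de M.~Kontsevich}, Pacific J. Math. 203 (2002), 23--66.

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz,
D.~Sternheimer, \emph{Deformation theory and quantization I, II}, Ann.
Physics 111 (1978), 61--151.

\bibitem{Bor} M.~Bordemann, \emph{(Bi)Modules, morphismes et r\'eduction des
star-produits: le cas symplectique, feuilletages et obstructions},
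arXiv:math/0403334.

\bibitem{BGHHW} M.~Bordemann, G.~Ginot, G.~Halbout, H.-C.~Herbig,
S.~Waldmann, \emph{Formalit\'e $G_\infty$ adapt\'ee et
star-repr\'esentations sur des sous-vari\'et\'es co\"{\i}sotropes},
arXiv:math/0504276.

\bibitem{CFFR} D.~Calaque, G.~Felder, A.~Ferrario, C.~A.~Rossi,
\emph{Bimodules and branes in deformation quantization}, arXiv:0908.2299.

\bibitem{CF04} A.~S.~Cattaneo, G.~Felder, \emph{Coisotropic submanifolds in
Poisson geometry and branes in the Poisson sigma model}, Lett. Math. Phys.
69 (2004), 157--175.

\bibitem{CF07} A.~S.~Cattaneo, G.~Felder, \emph{Relative formality theorem
and quantisation of coisotropic submanifolds}, Adv. Math. 208 (2007),
521--548.

\bibitem{CM} G.~R.~Cavalcanti, I.~M\u{a}rcu\c{t}, \emph{Poisson structures
with compact support}, preprint (2022).

\bibitem{DTT} V.~A.~Dolgushev, D.~E.~Tamarkin, B.~L.~Tsygan, \emph{Formality
theorems for Hochschild complexes and their applications}, arXiv:0901.0069.

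\bibitem{Glo} P.~Gl\"o\ss ner, \emph{Star product reduction for coisotropic
submanifolds of codimension 1}, preprint (1998).

\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem{Mer} S.~A.~Merkulov, \emph{Exotic automorphisms of the Schouten
algebra of polyvector fields}, arXiv:0809.2385.

\bibitem{MW} S.~Merkulov, T.~Willwacher, \emph{An explicit two step
quantization of Poisson structures and Lie bialgebras}, arXiv:1612.00368.

\bibitem{Sho} B.~Shoikhet, \emph{An $L_\infty$ algebra structure on
polyvector fields}, arXiv:0805.3363.

\bibitem{Wil} T.~Willwacher, \emph{A counterexample to the quantizability of
modules}, arXiv:0706.0970.

\end{thebibliography}
\end{document}
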